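# Particle Steady States and the Stationary Boltzmann Equation at Arbitrary Mean Free Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dilute gas kept out of equilibrium by reservoirs should be described by the stationary Boltzmann equation. The known derivations of this nonlinear equation from the invariant measure of a boundary driven particle system require a large mean free path. We remove this restriction for the stochastic hard-sphere system underlying the direct simulation Monte Carlo method, equipped with a collision limiter. The domain is any bounded $C^1$ domain in $\mathbf R^3$, and the in-flow data are close to a Maxwellian, uniformly in the cell size. As the number of particles grows and then the cells shrink, the invariant measure concentrates on the stationary solution of the hard-sphere Boltzmann equation. The main step is a rigidity theorem for statistically stationary solutions of arbitrary size.

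## 1. Introduction

The steady flow of a gas of hard spheres through a bounded region $\Omega$ is modelled by
$$
v\cdot\nabla_xF=Q(F,F)\quad\text{in }\Omega\times\mathbf R^3,\qquad F|_{\gamma_-}=G, \tag{1.1}
$$
where $G$ is the distribution of the incoming particles and
$$
Q(f,g)(v)=\int_{\mathbf R^3}\int_{\mathbf S^2}|w|\,\{f(v')g(v_*')-f(v)g(v_*)\}\,d\sigma\,dv_* .
$$
Here $w=v-v_*$, $v'=\frac12(v+v_*+|w|\sigma)$, $v_*'=v+v_*-v'$, and $d\sigma$ is the uniform probability. The gain part of $Q$ is denoted by $Q^+$. The mean free path is the unit of length, so an arbitrary Knudsen number means a domain of arbitrary size.

The stationary validity problem asks for a derivation of (1.1) from the invariant measure of a particle system; see [CP] and the open problems in [BGSS]. The time-dependent equation has been derived on bounded time intervals, both from Newtonian dynamics [L], [DHM] and from stochastic dynamics [W], [GM], [R]. These results do not determine the invariant measure, for which time tends to infinity first. Estimates uniform in time are available in the spatially homogeneous theory [MM].

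For boundary driven systems, Caprino and Pulvirenti [CP] treated a one-dimensional model. Caprino, Pulvirenti and Wagner [CPW] derived a regularized Boltzmann equation from a stochastic particle system. Both works assume a sufficiently large mean free path, so that collisions are a perturbation of free transport. To our knowledge this assumption has not been removed since. In contrast, the stationary equation itself is solvable near a Maxwellian at every Knudsen number [Gui], [EGKM], [CHK].

Local stability of this solution is not enough to close the gap. In infinite time a finite system visits states far from equilibrium, and its invariant measure might be carried by such states. All of them have to be excluded, with no a priori bound on the density.

In this article we solve the problem at arbitrary mean free path, for reservoirs near equilibrium and for the particle system below.

### 1.1 Domain and Particle System

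Let $\Omega\subset\{|x|\le R_0\}$ be a $C^1$ domain with outward normal $n(x)$. Put
$$
\gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbf R^3:\ \pm v\cdot n(x)>0\},\qquad d\gamma=|v\cdot n|\,dS\,dv .
$$
We write $z=(x,v)$, $t_{\mathbf b}(z)=\inf\{s>0:x-sv\notin\Omega\}$, $x_{\mathbf b}=x-t_{\mathbf b}v$, $\langle v\rangle^2=1+|v|^2$, and $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. The in-flow datum is a measurable function with
$$
|\log(G/M)|\le\delta\langle v\rangle^2\quad\text{on }\gamma_- . \tag{1.2}
$$
This includes Maxwellian reservoirs whose density, velocity and temperature vary slightly along the boundary.

Divide $\Omega$ into finitely many Borel cells $\Delta$, with $|\Delta|>0$, $|\partial\Delta|=0$ and $\operatorname{diam}\Delta\le h$. Let $\Pi$ denote averaging in $x$ over each cell. Given $N\ge1$, a finite configuration $\{z_i\}$ has empirical measure $\mu=N^{-1}\sum\delta_{z_i}$. The dynamics is as follows.

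(1) Particles enter through $\gamma_-$ as a Poisson process of intensity $NG\,d\gamma\,dt$.

(2) They move freely and are removed on reaching $\partial\Omega$.

(3) Each pair in a common cell $\Delta$ collides at rate $\chi|v_i-v_j|/(N|\Delta|)$. The velocities become $v_i',v_j'$, with $\sigma$ uniform. The factor $\chi$ is the limiter
$$
\chi=\min\Big\{1,\ \Lambda|\Delta|\Big/\int_{\Delta\times\mathbf R^3}\langle v\rangle^2d\mu\Big\}. \tag{1.3}
$$

With $\chi\equiv1$ this is the continuous-time form of Bird's method [B], [W]. Limiters of the collision frequency are also used in computations [TL]. The factor (1.3) is unchanged by collisions, and it guarantees that
$$
\text{a particle of velocity }v\text{ collides at rate at most }\Lambda(1+|v|). \tag{1.4}
$$
We allow $\Lambda$ to be of order $1/h$. The limiter then acts only in cells whose mass or energy density is of order $1/h$ or more, and it does not appear in the limiting equations.

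### 1.2 Main Results

At fixed cells the relevant equation is
$$
v\cdot\nabla_xF_h=Q(F_h,\Pi F_h),\qquad F_h|_{\gamma_-}=G. \tag{1.5}
$$

**Theorem 1.** *There is $c>0$, depending only on $\Omega$, with the following property. Given $\varepsilon>0$, assume (1.2) with $\delta$ sufficiently small in terms of $\Omega$ and $\varepsilon$. Then (1.1), and (1.5) for every partition, have unique solutions $F$ and $F_h$ which differ from $M$ by at most $cM^{3/4}$ pointwise. They are positive, and*
$$
|\log(F_h/M)|\le\varepsilon\langle v\rangle^2,\qquad \lim_{h\to0}\int\langle v\rangle\,\frac{|F_h-F|^2}{M}\,dz=0 . \tag{1.6}
$$

The main result is the following.

**Theorem 2.** *There are $\delta_0,\Lambda_0,c_0>0$, depending only on $\Omega$, such that the following holds if $\delta\le\delta_0$ and $\Lambda_0\le\Lambda\le c_0/h$. For all large $N$ the particle system has a unique invariant probability $\pi_N$. For every $\eta>0$ and every continuous $\psi$ on $\bar\Omega\times\mathbf R^3$ with $|\psi|\le C\langle v\rangle^2$,*
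$$
\lim_{N\to\infty}\pi_N\Big\{\Big|\int\psi\,d\mu-\int\psi F_h\,dz\Big|>\eta\Big\}=0 . \tag{1.7}
$$
*The same holds if $\pi_N$ is replaced by the law at a uniformly distributed time in $[0,T]$, for the system started empty, and $N,T\to\infty$ in any manner.*

**Theorem 3.** *Let $\delta\le\delta_0$. For any partitions with $h\to0$ and any $\Lambda=\Lambda(h)\in[\Lambda_0,c_0/h]$,*
$$
\lim_{h\to0}\ \limsup_{N\to\infty}\ \pi_N\Big\{\Big|\int\psi\,d\mu-\int\psi F\,dz\Big|>\eta\Big\}=0 .
$$

Since $\delta_0$ is independent of $h$ and $\Lambda$, the limit is the hard-sphere equation (1.1), with no mollification and no velocity cutoff. The works [CP], [CPW] concern diffuse walls which need not be near equilibrium, so our results do not contain theirs. We do not treat Newtonian dynamics or the system without a limiter.

### 1.3 Stationary $L^2$–$L^\infty$ Theory

Section 3 proves Theorem 1 by the $L^2$–$L^\infty$ method of Guo [G], which rests on Vidav's iterated Duhamel formula [Vi] and was adapted to steady problems in [EGKM]. The point here is uniformity in the partition.

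### 1.4 Rigidity Theory

Section 4 shows that a stationary random solution $\rho$ which obeys a natural entropy inequality equals $F_h$. We use relative entropy [Y], renormalization [DL], and a splitting into moderate and large values as in [BGL].

The usual relative entropy produces an error quadratic in $\rho$, which we cannot control. We therefore pair $\log(F_h/M)$ only with the truncation $\min(\rho,W)$. Collisions among large values then produce no error at all. The moderate part is estimated with a transport multiplier of the type in [LP], and the energy of the large part by a virial identity.

This leaves dense, cold clouds of gas, which may have much mass and almost no energy. Lemma 5 bounds their collision rate with the moderate part by their energy and the entropy production, without using their mass.

### 1.5 Particle Limit

Section 5 shows that time averages of the particle system converge to such random solutions. The entropy inequality comes from time reversal of the equilibrium process, in the spirit of the entropy production method for steady states [ELS]. It also yields tightness and absolute continuity. Theorems 2 and 3 are proved in Section 6.

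## 2. Preliminary

For a function $\Phi$ of $(v,v_*,v',v_*')$ put
$$
[\Phi]=\iiint|w|\,\Phi\,d\sigma\,dv\,dv_* .
$$
This integral is invariant under exchange of the two particles, and under exchange of primed and unprimed velocities. We write
$$
\ell(a,b)=a\log(a/b)-a+b\ \ge\ (\sqrt a-\sqrt b)^2,
$$
with $\ell(0,b)=b$ and $\ell(a,0)=\infty$ for $a>0$.

**Lemma 4.** *The following statements hold for both $v'$ and $v_*'$.*

*(1) $\int e^{-a|v'|^2}d\sigma\le C_a\langle w\rangle^{-2}$ for $a>0$, and $\sigma\{|v'|<\eta\}\le C\eta^2|w|^{-2}$.*

*(2) Fix one incoming velocity $u_0$, and distribute the other according to $|u-u_0|g(u)\,du$. Then $v'$ has the density $(\pi|v'-u_0|)^{-1}\int_Pg$, where $P$ is the plane through $v'$ orthogonal to $v'-u_0$.*

Part (1) holds because $v'$ is uniform on a sphere of diameter $|w|$. Part (2) is Carleman's representation; see [V].

From now on $\varpi(v)=e^{-3|v|^2/8}$.

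**Lemma 5.** *Let $f,g\ge0$ be functions of $v$, with $\int\langle v\rangle^2g<\infty$. Put $U=f(v)g(v_*)$ and $U'=f(v')g(v_*')$. There is an absolute constant $C$ such that, for all $R\ge0$,*
$$
\big[\langle v\rangle^2\mathbf 1_{|v|\ge R}\mathbf 1_{f\le3\varpi}\,U\big]\le C[\ell(U,U')]+\frac C{1+R}\int|v|^2g\,dv . \tag{2.1}
$$

**Proof. Step 1. Reduction to shells.** Let $m=\int g>0$, $m_2=\int|v|^2g$ and $s^2=2m_2/m$. The ball $|v_*|\le s$ carries at least half of the mass of $g$. For an integer $k\ge1$ set
$$
y=3e^{-3(k-1)^2/8},\quad \lambda=\lambda_0e^{k^2/8},\quad \zeta(t)=e^{-|t-k|},\quad
\Gamma=\int_{k-1\le|v|<k}|v|f\mathbf 1_{f\le y}\,dv,
$$
where $\lambda_0$ is a large absolute constant. Since $|w|\le2|v|+2|v_*|\mathbf 1_{|v|<|v_*|}$, the shell $k-1\le|v|<k$ contributes at most $Ck^2(m\Gamma+yk^2m_2)$ to (2.1). It suffices to prove
$$
m\Gamma\le Ck^{-2}[\zeta(|w|)\ell(U,U')]+Ck^3\lambda^2y\,m_2 . \tag{2.2}
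$$
Indeed, the sum of $\zeta$ over $k$ is bounded and $\lambda^2y$ decays like a Gaussian in $k$, so we may sum over $k>R$.

Put $a=\lambda s$, so that $a^2m=2\lambda^2m_2$. If $a\ge1$, then (2.2) follows from $\Gamma\le Ck^3y$. Assume $a<1$.

**Step 2. Collisions with small recoil.** For $|w|\ge2a$, choose $\tilde v$ uniformly on the circle of points of the collision sphere at distance $a$ from $v$. Let $\tilde v_*=v+v_*-\tilde v$. Averaging over this circle is understood in the integrals below. We use two properties of this move.

(i) It is a symmetric Markov kernel on each collision sphere.

(ii) For fixed $v_*$, the move $v\mapsto\tilde v$ preserves the measure $dv/|w|$, and carries $\{|w|\ge2a\}$ onto $\{|w|\ge\sqrt3a\}$. Indeed, it lowers $|w|^2$ by $a^2$, and turns $w/|w|$ through an angle depending only on $|w|$, with uniform azimuth. The same holds for $v_*\mapsto\tilde v_*$ at fixed $v$.

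Write $\tilde f=f(\tilde v)$, $\tilde g=g(\tilde v_*)$ and $\tilde U=\tilde f\tilde g$. Let $\beta(t)=yt/(t+y)$ and $b(t)=t\beta'(t)$. Both functions are at most $\min(t,y)$, and a direct computation gives $\beta(t)-\beta(\tilde t)\le b(t)(t/\tilde t-1)$. We claim
$$
b(f)(g-\lambda\tilde g)\le g\{\beta(\tilde f)-\beta(f)\}+2U\mathbf 1_{\tilde U<U/\lambda}, \tag{2.3}
$$
where $f=f(v)$ and $g=g(v_*)$. If $\tilde U\ge U/\lambda>0$, use $f/\tilde f\le\lambda\tilde g/g$. If $\tilde U<U/\lambda$, use $g(b(f)+\beta(f))\le2U$. The case $U=0$ is immediate.

We integrate (2.3) over $Z=\{|v_*|\le s,\ |w|\ge2a\}$ against $|w|\zeta(|w|)\,dv\,dv_*$.

**Step 3. The left side.** On $Z$ we have $|\tilde v_*|\ge a/2$. By (ii) and Chebyshev's inequality, for each $v$,
$$
\int\mathbf 1_Z\,\tilde g\,dv_*\le2\int_{|u|\ge a/2}g(u)\,du\le4m/\lambda^2 .
$$
If $|v|\ge3a$, the whole ball $|v_*|\le s$ lies in the section of $Z$, and there $|w|\zeta(|w|)$ is comparable to $|v|\zeta(|v|)$. For $\lambda_0$ large, the weighted $v_*$ integral of $g-\lambda\tilde g$ is then at least $cm|v|\zeta(|v|)$. Moreover $b(f)\ge f/4$ when $f\le y$. The region $|v|<3a$ causes an error of at most $Cya^4m$. Thus the left side is at least $cm\Gamma-Cya^4m$.

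**Step 4. The right side.** Put $\Phi(t^2)=t^2\zeta(t)$. By (ii), for fixed $v_*$,
$$
\begin{aligned}
\int_{|w|\ge2a}\Phi(|w|^2)\{\beta(\tilde f)-\beta(f)\}\frac{dv}{|w|}
&\le y\int|\Phi(|w|^2+a^2)-\Phi(|w|^2)|\frac{dv}{|w|}+y\int_{|w|<2a}|w|\,dv\\
&\le Cya^2k^2 .
\end{aligned}
$$
So the first term in (2.3) contributes at most $Cyk^2a^2m$.

For the second term, distinguish $U'\le U/\sqrt\lambda$ from $U'>U/\sqrt\lambda$. For every $\sigma$ this gives
$$
U\mathbf 1_{\tilde U<U/\lambda}\le\frac4{\log\lambda}\,\ell(U,U')+4\sqrt\lambda\,\ell(\tilde U,U') .
$$
In the last term, exchange $(v,v_*)$ with $(\tilde v,\tilde v_*)$ by (i). This leaves $|w|$ and $U'$ unchanged. The condition $|v_*|\le s$ now restricts a uniform point on a circle of radius at least $a/2$ to a ball of radius $s$, which has probability at most $C/\lambda$. Hence the second term contributes at most
$$
C\{(\log\lambda)^{-1}+\lambda^{-1/2}\}[\zeta\ell(U,U')]\le Ck^{-2}[\zeta\ell(U,U')] .
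$$
Since $a^2m=2\lambda^2m_2$, we obtain (2.2). ∎

**Lemma 6.** *Let $Y_0,Y_1\ge0$ be finite random variables with the same law. If $Y_1-Y_0\le Z$ and $\mathbf EZ_+<\infty$, then $\mathbf EZ\ge0$.*

**Proof.** The variable $\min(Y_1,k)-\min(Y_0,k)$ has mean zero and is at most $Z_+$. Let $k\to\infty$ and use Fatou's lemma. ∎

## 3. Stationary $L^2$–$L^\infty$ Theory

In this section $\Pi$ may also be the identity, which covers (1.1). All constants are independent of the partition.

Let $\nu(v)=\int|w|M(v_*)dv_*$, which is comparable to $\langle v\rangle$, and write
$$
Lu=\nu u-Ku=-Q(u,M)-Q(M,\Pi u).
$$
Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(M^{-1}dz)$. Put
$$
\|u\|_\nu=\|\nu^{1/2}u\|,\qquad \|u\|_{1/\nu}=\|\nu^{-1/2}u\|,\qquad |u|_\kappa=\|u/M^\kappa\|_\infty .
$$
Unless stated otherwise, $3/4\le\kappa<1$.

The usual symmetrization, now including the two positions in a cell, shows that $L$ is symmetric and $0\le L\le C\nu$. Moreover $K=K_1+K_2\Pi$, where $K_1,K_2$ are the classical compact operators on $L^2(M^{-1}dv)$ [Gr]. Their kernels are bounded by $C(|v-v_1|^{-1}+|v-v_1|)$. Lemma 4(1) gives
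$$
Q^+(M^a,M^b)=Q^+(M^b,M^a)\le C\langle v\rangle^{-1}M^a,\qquad 0<a<b. \tag{3.1}
$$
From (3.1) and conservation of energy,
$$
|\langle v\rangle Ku|_\kappa\le C_\kappa|u|_\kappa,\qquad |\nu^{-1}Q(f,\Pi g)|_\kappa\le C|f|_\kappa|g|_\kappa . \tag{3.2}
$$
Finally, let $Sq=\int_0^{t_{\mathbf b}}e^{-\nu s}q(x-sv,v)\,ds$, so that $|Sq|_\kappa\le|q/\nu|_\kappa$.

**Lemma 7.** *Let $0\le\alpha\le1$ and $L_\alpha=\nu-\alpha K$. If $v\cdot\nabla_xu+L_\alpha u=q$, $u|_{\gamma_-}=0$ and $\|u\|_\nu<\infty$, then $\|u\|_\nu\le C\|q\|_{1/\nu}$.*

**Proof.** The energy identity gives $(L_\alpha u,u)\le(q,u)$. Since $0\le L_\alpha\le C\nu$, it follows that $\|L_\alpha u\|_{1/\nu}^2\le C(q,u)$.

The weight $(R_0|v|-x\cdot v)/\langle v\rangle$ is bounded and nonnegative. Multiplying the equation by this weight times $u/M$ gives
$$
\big\||v|\langle v\rangle^{-1/2}u\big\|^2\le C\|u\|_\nu\{\|q\|_{1/\nu}+(q,u)^{1/2}\}.
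$$
By compactness of $K_1,K_2$, the norm of $K\mathbf 1_{|v|<s}$ tends to zero with $s$. Therefore
$$
\|u\|_\nu^2=(L_\alpha u,u)+\alpha(Ku,u)\le(q,u)+\tfrac12\|u\|_\nu^2+C\big\||v|\langle v\rangle^{-1/2}u\big\|^2 .
$$
Combine the two estimates with $(q,u)\le\|q\|_{1/\nu}\|u\|_\nu$. ∎

**Lemma 8.** *The operator $1-SK$ is invertible for the norm $|\cdot|_\kappa$, and its inverse has norm at most $C_\kappa$.*

**Proof.** We first show that, for every $\eta>0$,
$$
|KSKu|_\kappa\le\eta|u|_\kappa+C_{\eta,\kappa}\|u\|_{L^1}. \tag{3.3}
$$
By (3.2), only a bounded set of $v$ matters. Let $v_1,v_2$ be the integration variables of the outer and inner $K$, and let $s$ be the time in $S$.

The regions $|v_1|>R_1$, $|v-v_1|<1/R_1$ and $s<1/R_1$ contribute at most $\frac\eta2|u|_\kappa$ for $R_1$ large. The same then holds for the regions $|v_2|>R_2$ and $|v_1-v_2|<1/R_2$, for $R_2$ large. On what remains both kernels are bounded, and we are left with
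$$
C\sup_x\int_{1/R_1}^\infty e^{-s\inf\nu}\iint\{\mathbf 1_\Omega(|u|+\Pi|u|)\}(x-sv_1,v_2)\,dv_1\,dv_2\,ds .
$$
The change of variable $v_1\mapsto x-sv_1$ proves (3.3).

Suppose $u=u_0+\alpha SKu$. Lemma 7, applied to $u-u_0$ with $q=\alpha Ku_0$, gives $\|u\|_{L^1}\le C|u_0|_\kappa$. Also
$$
u=u_0+\alpha SKu_0+\alpha^2SKSKu .
$$
By (3.3), $|u|_\kappa\le C_\kappa|u_0|_\kappa$, uniformly in $\alpha\in[0,1]$. The method of continuity completes the proof. ∎

**Proof of Theorem 1.** For $u=F_h-M$, problem (1.5) reads
$$
u=(1-SK)^{-1}\{e^{-\nu t_{\mathbf b}}(G-M)(x_{\mathbf b},v)+SQ(u,\Pi u)\}.
$$
For small $\delta$, (1.2) gives $|G-M|\le C_\kappa\delta M^\kappa$. By (3.2) and Lemma 8, the contraction principle yields a solution with $|u|_\kappa\le C_\kappa\delta$. It is unique in a fixed small ball for $|\cdot|_{3/4}$, and so it does not depend on $\kappa$.

The collision frequency of $\Pi F_h$ lies between $\nu/2$ and $2\nu$, and $|F_h|\le2M^{3/4}$. Integration along characteristics and (3.1) give, for the negative part $F_h^-$,
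$$
F_h^-\le C\langle v\rangle^{-2}M^{1/2}|F_h^-|_{1/2}.
$$
For small $\delta$, $F_h^-$ vanishes on an arbitrarily large ball in $v$. Hence $F_h^-=0$.

Dropping the gain term now gives $F_h\ge e^{-C}G(x_{\mathbf b},v)$ for $|v|\ge1$, so that
$$
\log(F_h/M)\ge-C-\delta\langle v\rangle^2\qquad(|v|\ge1).
$$
On bounded sets of $v$, $F_h/M\to1$ uniformly as $\delta\to0$. This proves the lower bound in (1.6). The upper bound follows from $\log(F_h/M)\le C_\kappa\delta+\frac{1-\kappa}2|v|^2$, with $1-\kappa\le\varepsilon$.

Finally, $u=F_h-F$ has zero in-flow and solves
$$
v\cdot\nabla_xu+Lu=Q(u,\Pi(F_h-M))+Q(F-M,\Pi u)+Q(F,\Pi F-F).
$$
By Cauchy–Schwarz,
$$
\|Q(f,g)\|_{1/\nu}+\|Q(g,f)\|_{1/\nu}\le C|g|_{3/4}\|f\|_\nu .
$$
For small $\delta$, Lemma 7 gives $\|F_h-F\|_\nu\le C\|\Pi F-F\|_\nu$. This tends to zero with $h$. ∎

## 4. Rigidity Theory

In this section we write $F$ for $F_h$. We assume the first bound in (1.6) with $\varepsilon\le1/100$, and put
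$$
\varphi=\log(F/M)+\varepsilon\langle v\rangle^2,\qquad 0\le\varphi\le2\varepsilon\langle v\rangle^2 .
$$
Constants depend only on $R_0$. We study the equation
$$
\mathcal T\rho\equiv\partial_t\rho+v\cdot\nabla_x\rho=\chi Q(\rho,\Pi\rho),\qquad\rho|_{\gamma_-}=G, \tag{4.1}
$$
where $\chi$ is given by (1.3) with $\mu=\rho\,dz$.

A collision involves the four points
$$
z=(x,v),\quad z_*=(x_*,v_*),\quad z'=(x,v'),\quad z_*'=(x_*,v_*'),
$$
with $x,x_*$ in one cell. Stars and primes denote evaluation at these points. Put
$$
U=\rho\rho_*,\qquad V=FF_*,\qquad r=\rho/F,\qquad\Sigma=\langle v\rangle^2+\langle v_*\rangle^2 .
$$
Let $\bar{\mathbf E}$ denote expectation combined with integration over $t\in[0,1]$, and let
$$
\langle\!\langle\Phi\rangle\!\rangle=\bar{\mathbf E}\sum_\Delta\frac1{|\Delta|}\iint_{\Delta\times\Delta}[\Phi]\,dx\,dx_* .
$$

**Definition 9.** A *stationary entropy solution* is a stationary random process $\rho(t)\ge0$ with the following properties. Almost surely it solves (4.1) along almost every characteristic, and $\sup_{t\le1}\int\langle v\rangle^2\rho\,dz$ and $\int_0^1\!\int\langle v\rangle^3\rho\,dz\,dt$ are finite. Moreover
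$$
\tfrac12\langle\!\langle\chi\ell(U,U')\rangle\!\rangle+\bar{\mathbf E}\int_{\gamma_+}\varphi\rho\,d\gamma\le\int_{\gamma_-}\varphi G\,d\gamma . \tag{4.2}
$$

**Theorem 10.** *Let $\Lambda_0=1+3\int\langle v\rangle^2\varpi\,dv$. There are $\varepsilon_0,c_0>0$, depending only on $R_0$, such that for $\varepsilon\le\varepsilon_0$ and $\Lambda_0\le\Lambda\le c_0/h$ every stationary entropy solution equals $F$ almost surely.*

### 4.1 Strategy for the Proof

We introduce the threshold
$$
W=\varpi\Big(2+\frac{x\cdot v}{R_0|v|}\Big).
$$
It increases along characteristics and lies well above $F$:
$$
\varpi\le W\le3\varpi,\qquad\mathcal TW=|v|\varpi/R_0,\qquad F\le\tfrac1{15}e^{-|v|^2/9}\varpi . \tag{4.3}
$$
A point is *large* if it belongs to $B=\{\rho\ge W\}$, and *moderate* otherwise. Let $A$ be the set of collisions whose four points are all moderate. It is invariant under both collision symmetries. Define
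$$
\hat U=UV'/V\ \text{ on }A,\qquad\hat U=U\ \text{ on }A^c .
$$
With $\theta(r)=\min\{(r-1)^2,1\}$ and $\omega=e^{-5|v|^2/8}$, set
$$
\begin{aligned}
H(x)&=\int|v|^2\omega\,\theta(r)\,dv, & E(x)&=\int\mathbf 1_B\{|v|^2\rho+|v|^3\varpi\}\,dv,\\
D(x,x_*)&=[\ell(U',\hat U)], & J_R(x,x_*)&=\big[\mathbf 1_{A^c}\mathbf 1_{B^c}(z)\mathbf 1_{|v|\ge R}\langle v\rangle^2U\big].
\end{aligned}
$$
Thus $H$ measures the distance from $F$, $E$ measures the energy of the large part, and $D$ is an entropy production. The quantity $J_R$ counts the collisions of moderate particles in which a large value is involved.

The global quantities are $\mathcal H=\bar{\mathbf E}\int H\,dx$ and $\mathcal E=\bar{\mathbf E}\int E\,dx$, together with $\mathcal D$ and $\mathcal J_R$. The last two are obtained from $D$ and $J_R$ by replacing $[\,\cdot\,]$ with $\langle\!\langle\chi\,\cdot\,\rangle\!\rangle$. We also put
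$$
\mathcal J=\mathcal J_0,\qquad\mathcal L=\langle\!\langle(1-\chi\mathbf 1_A)\Sigma\varpi\varpi_*\rangle\!\rangle .
$$

**Proposition 11.** *Let $\Lambda_0\le\Lambda\le c_0/h$ with $c_0$ small. Then all these quantities are finite, and*
$$
\mathcal J_R\le C\{\mathcal D+\mathcal H+\mathcal E/(1+R)\}\qquad(R\ge0), \tag{4.4}
$$
$$
\mathcal L\le C\{\mathcal D+\mathcal H+\mathcal E+\mathcal J\}, \tag{4.5}
$$
$$
\mathcal E\le C\{\mathcal J_R+R\sqrt{\mathcal D\mathcal J}+c_0\mathcal J\}\qquad(R\ge1), \tag{4.6}
$$
$$
\mathcal H\le C\{\mathcal D+\sqrt{\mathcal D(\mathcal H+\mathcal J)}+\varepsilon(\mathcal H+\mathcal L)\}, \tag{4.7}
$$
$$
\mathcal D\le C\varepsilon\{\mathcal H+\mathcal J+\mathcal L\}. \tag{4.8}
$$

**Proof of Theorem 10.** Insert (4.4) in (4.6) and use $R\sqrt{\mathcal D\mathcal J}\le R^3\mathcal D+\mathcal J/R$. This gives
$$
\mathcal E\le CR^3(\mathcal D+\mathcal H)+C(R^{-1}+c_0)\mathcal E .
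$$
Fix $R$ large and $c_0$ small. By (4.4) and (4.5), $\mathcal E+\mathcal J+\mathcal L\le C(\mathcal D+\mathcal H)$. For small $\varepsilon$, (4.7) then gives $\mathcal H\le C\mathcal D$, and (4.8) gives $\mathcal D\le C\varepsilon\mathcal D$. Hence $\mathcal D=\mathcal H=0$, which means $r=1$. ∎

It remains to prove Proposition 11. We record some elementary facts. By (1.6) and conservation of energy,
$$
|\log(V/V')|\le2\varepsilon\Sigma,\qquad|V-V'|\le2\varepsilon\Sigma e^{2\varepsilon\Sigma}V . \tag{4.9}
$$
At a moderate point $|\rho-F|\le3\varpi\sqrt{\theta(r)}$. By Cauchy–Schwarz and the local integrability of $|v|^{-2}$,
$$
\int e^{|v|^2/20}\varpi\sqrt{\theta(r)}\,dv\le C\sqrt{H(x)} . \tag{4.10}
$$
Next, we have the identity
$$
\ell(U,U')=\ell(U,U'V/V')+U\log(V/V')+r'r_*'(V'-V). \tag{4.11}
$$
On $A$, the first term on the right is the primed version of $\ell(U',\hat U)$, and the other two have bounded integrals. Therefore
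$$
D-C\le[\ell(U,U')]\le D+C . \tag{4.12}
$$
In particular, $\mathcal D$ is finite by (4.2). The quantities $\mathcal H$ and $\mathcal L$ are clearly finite, and $\mathcal J$ is finite by (1.4).

We shall apply the balance law
$$
\int\Theta(1)\,dz-\int\Theta(0)\,dz+\int_0^1\Big\{\int_{\gamma_+}\Theta\,d\gamma-\int_{\gamma_-}\Theta\,d\gamma\Big\}dt=\int_0^1\!\!\int\mathcal T\Theta\,dz\,dt \tag{4.13}
$$
to three functions $\Theta$ of $(\rho,z)$, each Lipschitz in $\rho$. In each case $\mathcal T\Theta$ is almost surely integrable, by (1.4) and Definition 9. The first two integrals in (4.13) have the same law.

### 4.2 Collisions with the Large Part

**Proof of (4.4) and (4.5).** Fix $x,x_*$ in one cell, and write $\tilde H=H(x)+H(x_*)$, $\tilde E=E(x)+E(x_*)$. Call the pair *good* if $\tilde H\le c_1$, where $c_1$ is a small absolute constant. At a pair which is not good, every constant is bounded by $C\tilde H$.

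**Step 1. Slow large values.** We claim that, at a good pair,
$$
\int_{|v|\le1}\{(\rho\mathbf 1_B)(x,v)+(\rho\mathbf 1_B)(x_*,v)\}\,dv\le CD. \tag{4.14}
$$
Let $z_*\in B$ with $|v_*|\le1$. Choose $v$ uniformly in $2\le|v|\le3$, and choose $\sigma$ uniformly. By Lemma 4(2), the densities of $v,v',v_*'$ are uniformly integrable and supported in the ball of radius $4$.

For $c_1$ small, the values $r,r',r_*'$ therefore all lie in $[\frac12,\frac32]$ with probability at least $\frac12$. On this event (4.3) and (4.9) give $U\ge\frac{15}2V$ and $U'\le3V$. Hence $\ell(U,U')\ge cU\ge c\rho_*$. These collisions belong to $A^c$, so (4.14) follows by integration and symmetry.

Consequently, at every pair, good or not,
$$
\int\{\mathbf 1_B(x,v)+\mathbf 1_B(x_*,v)\}\langle v\rangle^3\varpi\,dv\le C(D+\tilde H+\tilde E). \tag{4.15}
$$

**Step 2. The part of $J_R$ with $z_*$ moderate.** Where $r,r_*\ge2$, we have $U\le9\varpi\varpi_*$ and $\theta(r)=\theta(r_*)=1$. By (4.10), this region contributes at most $C\tilde H$.

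Elsewhere, (4.3) gives
$$
U\le C\varpi\varpi_*(e^{-|v|^2/9}+e^{-|v_*|^2/9}).
$$
Moreover, one of $z',z_*'$ is large, and $\langle v\rangle^2\mathbf 1_{|v|\ge R}\le C\Sigma^{3/2}/(1+R)$. Exchange primed and unprimed variables and use Lemma 4(1). By (4.15), the contribution is at most
$$
\frac C{1+R}\iint\{\mathbf 1_B(z)+\mathbf 1_B(z_*)\}\Sigma^{3/2}\varpi\varpi_*\,dv\,dv_*\le\frac C{1+R}(D+\tilde H+\tilde E).
$$

**Step 3. The part of $J_R$ with $z_*$ large.** At a good pair, use $\rho\le3\varpi$ at $z$. By (4.14), the contribution is at most
$$
\frac C{1+R}\int\langle v_*\rangle\rho_*\mathbf 1_B(z_*)\,dv_*\le\frac C{1+R}(D+\tilde E).
$$
At any other pair, apply Lemma 5 to $f=\rho(x,\cdot)$ and $g=\rho(x_*,\cdot)$. We have $\int|v|^2g\le\tilde E+C$. By (4.12), the contribution is at most $C\{D+1+\tilde E/(1+R)\}$, and here $1\le C\tilde H$.

Multiplying Steps 2 and 3 by $\chi\le1$ and integrating proves (4.4).

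**Step 4. The term $\mathcal L$.** Write $1-\chi\mathbf 1_A=\chi\mathbf 1_{A^c}+(1-\chi)$. By symmetry and (4.15), the first part contributes at most $C(\mathcal D+\mathcal H+\mathcal E)$. The second is bounded by a constant times the mean volume of the cells where $\chi<1$.

In such a cell $\chi\Pi\int\langle v\rangle^2\rho\,dv=\Lambda\ge\Lambda_0$. Removing the moderate part, we get
$$
\chi\Pi\int\rho\mathbf 1_B\,dv+\Pi E\ge1 .
$$
Either $\Pi H\ge c_1/2$, or $H(x)\le c_1$ on at least half of the cell. At every point $x$ of the latter kind, $\int|v-v_*|\rho\mathbf 1_{B^c}\,dv\ge c$ for all $v_*$. In the second case the average of $J_0$ over the cell is therefore at least $c\,\Pi\int\rho\mathbf 1_B\,dv$.

In both cases, the cell average of $H+E+\chi J_0$ is bounded below by a positive constant. This proves (4.5). ∎

### 4.3 Virial Estimate

**Proof of (4.6).** Let $p=R_0\langle v\rangle^2-x\cdot v$. It is comparable to $\langle v\rangle^2$, and $\mathcal Tp=-|v|^2$. The function $\Theta=p(\rho-W)_+$ is nonnegative and vanishes on $\gamma_-$. By (4.3),
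$$
\mathcal T\Theta=-|v|^2(\rho-W)_+-\mathbf 1_B\,p|v|\varpi/R_0+\mathbf 1_B\,p\,\chi Q(\rho,\Pi\rho).
$$
The $v$ integral of the first two terms is at most $-cE(x)$. In the collision term we write
$$
\mathbf 1_B(z)p(U'-U)=\mathbf 1_{A^c}\mathbf 1_{B^c}(z)p(U-U')+\mathbf 1_{A^c}p(U'-U). \tag{4.16}
$$
Since $p'+p_*'-p-p_*=(x-x_*)\cdot(v-v')$, symmetrization bounds the last term by $\frac h2\mathbf 1_{A^c}|w|U$. We split this bound into three cases.

* If both $z$ and $z_*$ are large, use $|w|^2\le2|v|^2+2|v_*|^2$ and $\chi\Pi\int\rho\,dv\le\Lambda$. The contribution is at most $Ch\Lambda\int E\,dx$.
* If one is moderate and the other is large with speed above $1$, the contribution is at most $Ch\int E\,dx$.
* The remaining collisions contribute at most $Ch$ times the integral of $\chi J_0$.

For $c_0$ small, the first two contributions are absorbed by $-c\int E\,dx$ before any expectation is taken. The other terms are bounded above by a multiple of the integral of $\chi J_0$, which has finite mean. Lemma 6 and (4.13) show that $\mathcal E$ is finite and
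$$
\mathcal E\le C\langle\!\langle\chi\mathbf 1_{A^c}\mathbf 1_{B^c}(z)\,p\,(U-U')_+\rangle\!\rangle+Cc_0\mathcal J .
$$
The region $|v|\ge R$ contributes at most $C\mathcal J_R$. For $|v|<R$, use $p\le CR\langle v\rangle$, the inequality $(U-U')_+\le2\sqrt{U\ell(U,U')}$, and Cauchy–Schwarz. ∎

### 4.4 Transport Estimate

**Proof of (4.7).** Take $\Theta=(R_0|v|-x\cdot v)\,\omega\,\theta(r)$, which is nonnegative and vanishes on $\gamma_-$. Put
$$
\psi=(R_0|v|-x\cdot v)\frac\omega F\theta'(r),\qquad|\psi|\le C|v|\frac\omega F\sqrt{\theta(r)}\,\mathbf 1_{r<2}.
$$
Since $\omega/F\le Ce^{-|v|^2/9}$, the function $\psi$ is bounded. It is supported on moderate points. We have
$$
F\,\mathcal Tr=\chi Q(\rho,\Pi\rho)-rQ(F,\Pi F),
$$
so (4.13) gives
$$
\begin{aligned}
\mathcal H&\le\langle\!\langle\psi\{\chi(U'-U)-r(V'-V)\}\rangle\!\rangle\\
&=\langle\!\langle\chi\psi(U'-\hat U)\rangle\!\rangle+\langle\!\langle\chi\mathbf 1_A\psi\,r(r_*-1)(V'-V)\rangle\!\rangle-\langle\!\langle(1-\chi\mathbf 1_A)\psi\,r(V'-V)\rangle\!\rangle .
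\end{aligned}
$$
By (4.9) and (4.10), the second term is at most $C\varepsilon\mathcal H$. By (4.9) and (4.3), the third is at most $C\varepsilon\mathcal L$.

For the first term we use
$$
|U'-\hat U|\le\ell(U',\hat U)+2\sqrt{\hat U\ell(U',\hat U)} .
$$
It then suffices to show $\langle\!\langle\chi\psi^2\hat U\rangle\!\rangle\le C(\mathcal H+\mathcal J)$. Where $z_*$ is large, $\hat U=U$ and the contribution is at most $C\mathcal J$. Where $z_*$ is moderate, $\hat U\le6e^{2\varepsilon\Sigma}F\varpi_*$ on the support of $\psi$, and
$$
\langle v\rangle e^{2\varepsilon\langle v\rangle^2}\psi^2F\le C|v|^2\omega\,\theta(r).
$$
This contribution is at most $C\mathcal H$. ∎

### 4.5 Truncated Relative Entropy

**Proof of (4.8).** Let $\bar\rho=\min(\rho,W)$, $\bar r=\bar\rho/F$ and $\Theta=\varphi\bar\rho$. Since $\varphi\ge0$ and $\mathcal TW\ge0$,
$$
\mathcal T\Theta\ge\bar r\,Q(F,\Pi F)+\varphi\mathbf 1_{B^c}\chi Q(\rho,\Pi\rho).
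$$
We have $\Theta=\varphi G$ on $\gamma_-$ and $\Theta\le\varphi\rho$ on $\gamma_+$. Combining (4.13) with (4.2) removes the boundary terms:
$$
\tfrac12\langle\!\langle\chi\ell(U,U')\rangle\!\rangle+\langle\!\langle\chi\varphi\mathbf 1_{B^c}(z)(U'-U)\rangle\!\rangle+\langle\!\langle\bar r(V'-V)\rangle\!\rangle\le0 . \tag{4.17}
$$

First collect the terms with the weight $\chi\mathbf 1_A$. After symmetrization, the second integrand becomes $\frac12U\log(V'/V)$. The third becomes $\frac12(r+r_*-1)(V'-V)$, because $V'-V$ integrates to zero over $A$. In the first we use (4.11), whose last term becomes $rr_*(V-V')$. The sum is exactly
$$
\tfrac12\langle\!\langle\chi\mathbf 1_A\ell(U',\hat U)\rangle\!\rangle+\tfrac12\langle\!\langle\chi\mathbf 1_A(V-V')(r-1)(r_*-1)\rangle\!\rangle .
$$
By (4.9) and (4.10), the last term is at least $-C\varepsilon\mathcal H$.

On $A^c$, the first term of (4.17) supplies the rest of $\frac12\mathcal D$. The second is at least $-2\varepsilon\mathcal J$, since $\varphi U'\ge0$.

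Finally,
$$
\bar r(V-V')\le\bar rV|\log(V/V')|\le C\varepsilon\Sigma\varpi\varpi_* .
$$
So the remaining part of the third term, with weight $1-\chi\mathbf 1_A$, is at least $-C\varepsilon\mathcal L$. This proves (4.8) and completes Proposition 11. ∎

## 5. Particle Limit

We now fix the cells and $\Lambda$, and allow constants to depend on them. The system starts empty. Let $\tau$ be an independent uniform time in $[0,T]$, where $T\ge1$.

We regard $\mu$ as a measure on the disjoint union of the sets $\bar\Delta\times\mathbf R^3$. Convergence is tested against continuous functions bounded by $C\langle v\rangle^2$.

**Theorem 12.** *Let $N,T\to\infty$ along any sequence. Then the laws of $\mu_\tau$ are tight. Every limit is the law of $\rho(0)\,dz$ for a stationary entropy solution $\rho$.*

### 5.1 Entropy Production

Let $j$ be the expected counting measure of the exit points $(x,v)$ during $[0,T]$, divided by $NT$. Conservation of mass and energy gives
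$$
\int\langle v\rangle^2dj\le\int_{\gamma_-}\langle v\rangle^2G\,d\gamma . \tag{5.1}
$$
For a collision $\xi=(z,z_*,z',z_*')$, let $\xi'$ be the reversed collision, and let $\mu^\xi$ be the measure after $\xi$. Collisions of ordered pairs occur with intensity $\frac N2\mathcal U_\mu(d\xi)$, where
$$
\mathcal U_\mu(d\xi)=\sum_\Delta\frac\chi{|\Delta|}\mathbf 1_{x,x_*\in\Delta}\,|w|\,\mu(dz)\mu(dz_*)\,d\sigma .
$$

**Lemma 13.** *For bounded Borel functions $a(\mu,\xi)$ and $b(z)$,*
$$
\begin{aligned}
&\frac12\mathbf E\int\{a(\mu_\tau,\xi)+1-e^{a(\mu_\tau^\xi,\xi')}\}\,\mathcal U_{\mu_\tau}(d\xi)+\int b\,dj\\
&\qquad\le\int_{\gamma_+}(e^b-1)M\,d\gamma+\int_{\gamma_-}\ell(G,M)\,d\gamma+\frac{|\Omega|}T .
\end{aligned} \tag{5.2}
$$

**Proof.** Let $\mathbf P$ be the law of our process on $[0,T]$. Let $\mathbf P_0$ be the law with in-flow $M$ and with Poisson initial data of intensity $NM\,dz$. Only the initial law and the entrance intensity differ, so the relative entropy is
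$$
\operatorname{Ent}(\mathbf P|\mathbf P_0)=N|\Omega|+NT\int_{\gamma_-}\ell(G,M)\,d\gamma .
$$
Free motion with in-flow $M$ preserves this Poisson law. Collisions satisfy detailed balance with respect to it, since they preserve $MM_*$, $|w|$ and $\chi$. Thus $\mathbf P_0$ is stationary. Its time reversal has backward free motion, entrances through $\gamma_+$ with intensity $NM\,d\gamma\,dt$, and the same collision rates.

The exponential supermartingale of the reversed process gives $\mathbf E_0e^Y\le1$, where
$$
\begin{aligned}
Y={}&\sum_{\rm collisions}a(\mu_{t-},\xi)+\sum_{\rm exits}b(z)\\
&-\frac N2\int_0^T\!\!\int\{e^{a(\mu_t^\xi,\xi')}-1\}\,\mathcal U_{\mu_t}(d\xi)\,dt-NT\int_{\gamma_+}(e^b-1)M\,d\gamma .
\end{aligned}
$$
The entropy inequality gives $\mathbf EY\le\operatorname{Ent}(\mathbf P|\mathbf P_0)$. Replace the first sum by its compensator under $\mathbf P$, and divide by $NT$. ∎

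### 5.2 Tightness

**Lemma 14.** *For $0<\eta<1$ and $k\ge k_0$, with $k_0$ independent of $\eta,N,T$,*
$$
\mathbf E\int_{|v|\ge\eta}\langle v\rangle^3d\mu_\tau\le C_\eta, \tag{5.3}
$$
$$
\mathbf P\Big\{\int d\mu_\tau>k\Big\}\le\frac C{\log(1/\eta)}+\frac{C_\eta}{\sqrt k}+\frac CN+\frac{R_0}T . \tag{5.4}
$$

**Proof.** By (1.4), a particle of speed at least $\eta$ leaves without another collision with conditional probability at least $c_\eta$. Its last flight lasts at most $2R_0/|v|$. Therefore
$$
c_\eta\,\mathbf E\int_0^T\sum_{|v_i|\ge\eta}|v_i|\langle v_i\rangle^2dt\le2R_0\,\mathbf E\sum_{\text{exits before }T+2R_0/\eta}\langle v\rangle^2\le C_\eta NT .
$$
This proves (5.3).

Let $\mu^0_t$ be the part of $\mu_t$ formed by particles with $2\le|v|\le3$ which have never collided. We claim that, for $t\ge R_0$,
$$
\mathbf P\{\mu^0_t(\Delta\times\mathbf R^3)\ge c\ \text{ for all }\Delta\}\ge1-C/N . \tag{5.5}
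$$
Consider the entering particles with these speeds whose free path puts them in $\Delta$ at time $t$. They enter during $[t-R_0,t]$, and their mean number is $c'N$ with $c'>0$. Each collides at rate at most $4\Lambda$, and at most two are lost at once. The number of survivors is thus at least $c'Ne^{-4\Lambda R_0}$ plus a martingale term of variance $O(N)$. Chebyshev's inequality gives (5.5).

Now apply (5.2) with $b=0$ and $a=\log(1/\eta)\mathbf 1_I$, where
$$
I=\{|v|<\eta,\ 2\le|v_*|\le3\}.
$$
If $\xi'\in I$, then $|w|\ge1$ and one incoming speed is at least $1$. By Lemma 4(1), (1.4), and (5.3) with threshold $\frac12$, we have $\mathbf E\,\mathcal U_{\mu_\tau}\{\xi'\in I\}\le C\eta^2$. Hence
$$
\mathbf E\,\mathcal U_{\mu_\tau}(I)\le C/\log(1/\eta).
$$

Suppose that the event in (5.5) holds, that $\int d\mu>k$, and that $\int_{|v|\ge\eta}\langle v\rangle^2d\mu\le\sqrt k$. Then some cell has mass $m\ge\sqrt k$ in $\{|v|<\eta\}$. In this cell $\int\langle v\rangle^2d\mu\le3m$, and so
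$$
\chi m/|\Delta|\ge\min\{m/|\Delta|,\Lambda/3\}.
$$
It follows that $\mathcal U_\mu(I)\ge c$. Markov's inequality gives (5.4). ∎

### 5.3 The Limit Process

**Proof of Theorem 12. Step 1. Compactness.** Lemma 14 gives tightness. The laws of $\tau$ and $\tau+t$ differ by $O(t/T)$ in total variation. Along a subsequence, the measures $\mu_{\tau+t}$, for rational $t\ge0$, therefore converge jointly in law to a stationary family $\bar\mu_t$.

We may assume that $\mu^0_\tau$ and the normalized exit measure after time $\tau$ converge jointly with them. We may also assume that $j$ converges weakly. Its limit, still called $j$, satisfies (5.1).

The limit $\bar\mu^0\le\bar\mu_0$ of $\mu^0_\tau$ charges every cell, by (5.5). Also $\bar\mu^0\le G(x_{\mathbf b},v)\,dz$, by the law of large numbers for the entering particles.

The measure $\mathcal U_\mu$ depends continuously on $\mu$, and one collision changes $\mu$ by $O(1/N)$. We can therefore pass to the limit in (5.2):
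$$
\begin{aligned}
&\frac12\mathbf E\int\{a(\bar\mu_0,\xi)+1-e^{a(\bar\mu_0,\xi')}\}\,\mathcal U_{\bar\mu_0}(d\xi)+\int b\,dj\\
&\qquad\le\int_{\gamma_+}(e^b-1)M\,d\gamma+\int_{\gamma_-}\ell(G,M)\,d\gamma .
\end{aligned} \tag{5.6}
$$
Here $a,b$ are bounded and continuous, and $a$ vanishes when $\int\langle v\rangle^2d\mu$ exceeds some $k$. Below that level all the measures involved are finite. Thus (5.6) extends to bounded Borel $a,b$ with such a cutoff. In what follows the cutoff is understood, and is removed at the end by letting $k\to\infty$.

**Step 2. Absolute continuity in $v$.** In each cell, decompose $\bar\mu_0$ with respect to the product of its $x$ marginal and $dv$. The singular part is carried by a set $\mathcal N$ whose sections at fixed $x$ are Lebesgue null. This set can be chosen jointly measurably in $(\bar\mu_0,z)$.

Take $b=0$ and $a=R\,\mathbf 1\{z\in\mathcal N,\ z'\notin\mathcal N\}$ in (5.6). By Lemma 4(2), the reversed event $\{z\notin\mathcal N,\ z'\in\mathcal N\}$ is $\mathcal U_{\bar\mu_0}$-null. Letting $R\to\infty$ shows that $\{z\in\mathcal N,\ z'\notin\mathcal N\}$ is also null.

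If the singular part were nonzero, its collisions with $\bar\mu^0$ would give this last event positive measure, again by Lemma 4(2). Hence, given $x$, the velocity has a density under $\bar\mu_0$.

**Step 3. Absolute continuity in $x$.** The measure $\mu_{\tau+s}$ is bounded by the free transport of $\mu_\tau$, plus the particles which entered or collided during $[\tau,\tau+s]$. By (1.4), the conditional expectation of the latter mass is at most
$$
Cs\Big(1+\int\langle v\rangle\,d\mu_\tau\Big). \tag{5.7}
$$
By Step 2, the image of $\bar\mu_0$ under $(x,v)\mapsto x+sv$ is absolutely continuous for $s>0$. The singular mass of the $x$ marginal of $\bar\mu_s$ therefore tends to zero in probability as $s\to0$. Its law does not depend on $s$, so it vanishes.

Thus $\bar\mu_t=\rho(t)\,dz$. In particular, the boundaries of the cells carry no mass.

**Step 4. The equation.** The expected mass which exits during $[\tau,\tau+s]$ is at most $Cs$ for $s\le1$, because $\tau$ is uniform. Together with (5.7) and Lemma 14, this shows that $t\mapsto\mu_{\tau+t}$, viewed on $\bar\Omega\times\mathbf R^3$, is continuous in probability, uniformly along the sequence. Hence $\rho$ extends to a measurable stationary process which is continuous in probability.

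On bounded time intervals, mass and energy are bounded by their initial values plus what has entered. Time integrals therefore pass to the limit through Riemann sums. The moment conditions of Definition 9 follow from this bound and (5.3).

Let $\psi(t,z)$ be smooth with compact support. The collision drift of $\int\psi\,d\mu_t$ is
$$
\int\{\psi(z')-\psi(z)\}\,\mathcal U_{\mu_t}(d\xi).
$$
The collision and entrance martingales have quadratic variation $O(1/N)$ as long as mass and energy are bounded. In the limit we obtain the weak form of (4.1), with in-flow $G$ and with an exit measure supported in $\{v\cdot n\ge0\}$. By Fatou's lemma, the mean of this exit measure is at most $dt\otimes j$.

By (1.4), $\chi Q(\rho,\Pi\rho)$ is integrable on bounded time intervals. So $\rho$ solves (4.1) along almost every characteristic, and its outgoing trace satisfies $\bar{\mathbf E}\rho\,d\gamma\le j$.

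**Step 5. The entropy inequality.** In (5.6), let $a$ be $\log(U/U')$ truncated to $[-R,R]$, with $a=0$ if $U=U'=0$. After the change of variables $\xi\mapsto\xi'$ in the last two terms, the collision integrand is
$$
\chi\{aU-(e^a-1)U'\}.
$$
It is nonnegative and increases to $\chi\ell(U,U')$ as $R\to\infty$.

Let $b$ be the same truncation of $\log(F_h/M)$ on $\gamma_+$, and zero elsewhere. By (1.6) and (5.1), dominated convergence applies to the boundary terms. Conservation of mass gives $\int_{\gamma_+}F_h\,d\gamma=\int_{\gamma_-}G\,d\gamma$. Also $\int_{\gamma_+}M\,d\gamma=\int_{\gamma_-}M\,d\gamma$. So the right side of (5.6) tends to
$$
\int_{\gamma_-}G\log(G/M)\,d\gamma .
$$
Add $\varepsilon$ times (5.1), and use $\varphi\ge0$ and $\bar{\mathbf E}\rho\,d\gamma\le j$. This gives (4.2). ∎

## 6. Convergence of the Steady States

**Proof of Theorem 2.** Take $\Lambda_0,c_0,\varepsilon_0$ from Theorem 10. Choose $\delta_0$ so that Theorem 1 applies with $\varepsilon=\varepsilon_0$.

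**Step 1. Time averages.** By Theorems 12 and 10, $\mu_\tau\to F_h\,dz$ in probability whenever $N,T\to\infty$. This is the last assertion of the theorem.

**Step 2. Access to the empty state.** Fix $N$ and $k$. We claim that there are $t_k,p_k>0$ such that, from every configuration with $\int\langle v\rangle^2d\mu\le k$, the system is empty at time $t_k$ with probability at least $p_k$.

Every cell has an interior point. For small $s_0$, consider the following event in the time interval $[0,3R_0+s_0]$.

* Exactly one particle per cell enters. It has speed in $[4,5]$, and its free path stays in that cell during $[R_0,R_0+s_0]$.
* If some original particles of speed below $1$ have free paths staying in $\Omega$ until time $R_0+s_0$, one of them collides during $[R_0,R_0+s_0]$. Its partner is the new particle in its current cell, and both outgoing speeds are at least $1$.
* There are no other entrances or collisions.

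On this event the total collision rate is bounded above, and the rate of the prescribed collision is bounded below. So the probability of the event is bounded below uniformly in the initial configuration.

At the end of the interval, only original particles of speed below $1$ remain. Their number has decreased, unless it was zero. Repeating the construction $\lfloor Nk\rfloor+1$ times proves the claim.

**Step 3. The invariant measure.** By Lemma 14, there is $k$ such that $\int\langle v\rangle^2d\mu_\tau\le k$ with probability at least $\frac12$, for all large $N$ and $T$. For such $N$, Step 2 shows that the expected fraction of time spent in the empty state stays bounded below as $T\to\infty$.

The visits to the empty state are regeneration times. By the renewal theorem, the return time has finite mean, and the law of $\mu_\tau$ converges in total variation to an invariant probability $\pi_N$.

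By Step 2, every invariant probability charges the empty state. If there were two distinct ones, the positive and negative parts of their difference would give two mutually singular ones. Hence $\pi_N$ is unique.

Choose $T_N\to\infty$ so that the law of $\mu_\tau$ is within $1/N$ of $\pi_N$ in total variation. Step 1 then gives (1.7). ∎

**Proof of Theorem 3.** By (1.6) and Cauchy–Schwarz, $\int\langle v\rangle^2|F_h-F|\,dz\to0$. Since $\delta_0$ does not depend on $h$ or $\Lambda$, the result follows from (1.7). ∎
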